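# The critical window of pure $p$-spin glasses and spiked tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behavior of the pure $p$-spin model with $p\ge3$, for Ising and for spherical spins, at its critical temperature. At inverse temperature $\beta_c+z/\sqrt N$, the partition function divided by its mean converges to $\Phi(-\kappa z)$, where $\Phi$ is the normal distribution function and $\kappa>0$ is explicit. In particular, the limit at $\beta_c$ is $1/2$. The convergence holds for complex $z$ and locates the zeros of the partition function nearest to $\beta_c$. We also obtain the optimal detection and estimation errors for spiked tensors across their threshold, and extend the central limit theorem for the free energy to all $\beta<\beta_c$. The main step is a central limit theorem, with explicit centering, for the logarithmic mass of a band around a planted point.

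## 1. Introduction

Let $\Sigma_N$ be the cube $\{-1,1\}^N$ or the sphere of radius $\sqrt N$ in $\mathbb R^N$, with uniform probability measure $\mu$. For $p\ge3$ and i.i.d. standard normal variables $J=(J_{i_1,\dots,i_p})$, the pure $p$-spin Hamiltonian is
$$H_N(\sigma)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p=1}^N J_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}.$$
Its covariance is $NR(\sigma,\tau)^p$, where $R(\sigma,\tau)=\sigma\cdot\tau/N$. For $\beta\in\mathbb C$ put
$$Z_N(\beta)=\int e^{\beta H_N}d\mu,\qquad L_N(\beta)=\frac{Z_N(\beta)}{\mathbb EZ_N(\beta)}=e^{-N\beta^2/2}Z_N(\beta).$$

The ratio $L_N(\beta)$ tends to $1$ below a critical value $\beta_c$, and is exponentially small above it. The transition is discontinuous, in that the overlap within a state is of order one as soon as states appear. This paper describes how $L_N$ passes from one regime to the other. All results hold for both choices of $\Sigma_N$ and every $p\geq3$.

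We first define the constants. With $g$ a standard normal variable and $r\ge0$, let

| | $\psi(r)$ | $v_0^2(r)$ |
|---|---|---|
| cube | $\mathbb E\log\cosh(r+\sqrt r g)-r/2$ | $\operatorname{Var}\log\cosh(r+\sqrt r g)$ |
| sphere | $\frac12\big(r-\log(1+r)\big)$ | $r^2(1+2r)/\big(2(1+r)^2\big)$ |

and set
$$\varphi_\beta(m)=\psi(p\beta^2m^{p-1})-\tfrac{p-1}2\beta^2m^p,\qquad \beta_c=\sup\{\beta:\ \varphi_\beta\le0\text{ on }[0,\infty)\}.$$
This is the usual critical inverse temperature [Ch, JLM]. By Lemma 7, $\varphi_{\beta_c}$ has a unique positive zero $q$. Define
$$v^2=v_0^2(p\beta_c^2q^{p-1})-(p-1)\beta_c^2q^p,\qquad \kappa=\beta_cq^p/v. \tag{1.1}$$
We show in Proposition 12 that $v^2>0$.

**Theorem 1** (Critical window). *In probability, uniformly on compact subsets of $\mathbb C$,*
$$L_N\big(\beta_c+z/\sqrt N\big)\longrightarrow\Phi(-\kappa z).$$
*In particular, $Z_N(\beta_c)/\mathbb EZ_N(\beta_c)\to1/2$.*

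The limit is not random. Since $\Phi(-\kappa z)=\frac12\operatorname{erfc}(\kappa z/\sqrt2)$, Hurwitz's theorem gives the following description of the Fisher zeros.

**Corollary 2.** *Let $U\subset\mathbb C$ be a bounded open set whose boundary contains no zero of $\operatorname{erfc}(\kappa z/\sqrt2)$. With probability tending to one, $Z_N(\beta_c+z/\sqrt N)$ and $\operatorname{erfc}(\kappa z/\sqrt2)$ have the same number of zeros in $U$.*

The proof uses the main idea of Subag's analysis of the spherical model at very low temperature [Su]. There the partition function is split into bands around critical points. Conditionally on its center, a band carries a deterministic spike plus a replica symmetric model, and different centers are nearly orthogonal. We take as center a point chosen by size-biasing. This makes sense on the cube as well, where critical points are not available.

### Spiked tensors at the threshold

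In tensor PCA [RM] one observes either $Y=J$, with law $\mathbb P$, or
$$Y=J+\beta N^{-(p-1)/2}\sigma_*^{\otimes p},\qquad\sigma_*\sim\mu,$$
with law $\mathbb Q$. The likelihood ratio $d\mathbb Q/d\mathbb P$ is $L_N(\beta)$, computed from $Y$. For $s\in\mathbb R$ let
$$\mathcal G_s\sim\mathcal N(s\beta_cq^p,\,v^2),\qquad\text{so that}\qquad P(\mathcal G_s>0)=\Phi(\kappa s).$$

**Theorem 3.** *Let $\beta=\beta_c+s/\sqrt N$ with $s\in\mathbb R$.*

1. *(Detection.) $\|\mathbb Q-\mathbb P\|_{\rm TV}\to\Phi(\kappa s)$. The test that rejects $\mathbb P$ when $L_N>2$ has type I error tending to $0$ and power tending to $\Phi(\kappa s)$.*
2. *(Information.) Under $\mathbb Q$, $N^{-1/2}\log L_N\to\max(\mathcal G_s,0)$ in distribution, and the means converge. For $s=0$, the relative entropy of $\mathbb Q$ with respect to $\mathbb P$ is $(1+o(1))\,v\sqrt{N/2\pi}$.*
3. *(Estimation.) $N^{-p}\,\mathbb E\big\|\sigma_*^{\otimes p}-\mathbb E[\sigma_*^{\otimes p}\mid Y]\big\|_F^2\to1-q^p\,\Phi(\kappa s)$.*

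Thus, exactly at the threshold, half of the spiked instances are detectable and the other half look like noise.

### The high temperature phase

The same decomposition gives the fluctuations on the whole interval $(0,\beta_c)$.

**Theorem 4.** *For $0<\beta<\beta_c$, in distribution,*
$$N^{(p-2)/4}\log L_N(\beta)\to\mathcal N\big(0,\ \beta^2(p-1)!!\big)\qquad\text{if $p$ is even},$$
$$N^{(p-2)/2}\log L_N(\beta)\to\mathcal N\big(0,\ \tfrac12\beta^4(2p-1)!!\big)\qquad\text{if $p$ is odd}.$$

### Structure of the paper

Section 2 reviews earlier work and states the results we use. Section 3 outlines the proof of Theorem 1. The overlap $q$ is studied in Section 4. Section 5 bounds the masses of bands, and Section 6 proves the central limit theorem for the band at $q$. Section 7 shows that different bands are asymptotically independent. Theorem 1 is proved in Section 8, and Theorems 3 and 4 in Section 9. Section 10 contains concluding remarks.

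## 2. Earlier and related works

### 2.1. Fluctuations and thresholds

Bovier, Kurkova and Löwe [BKL] proved that $Z_N/\mathbb EZ_N\to1/2$ at the critical point of the random energy model, which is the formal limit $p=\infty$. Its complex zeros were studied by Derrida [De] and by Kabluchko and Klimovsky [KK].

For finite even $p$ on the cube, [BKL] proved the first limit in Theorem 4 below a threshold given by a truncated second moment computation. Bovier and Schertzer [BS] treated all $p\ge3$ in a similar range, for the model without diagonal terms. Precise results on the sphere at fixed $\beta<\beta_c$ appear in [HMRW, HMP].

For spiked tensors, the limiting mutual information was found in [LMLKZ]. Chen [Ch], for the cube, and Jagannath, Lopatto and Miolane [JLM], for the sphere, proved that the total variation distance tends to $0$ for fixed $\beta<\beta_c$ and to $1$ for fixed $\beta>\beta_c$. For spiked matrices below the threshold, see [EKJ].

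The critical point has recently been analyzed for $p=2$, where the transition is continuous [DH, CLSX]. To our knowledge, no earlier work identifies the limit of $L_N(\beta_c)$, or the width and profile of the window, for any finite $p\ge3$.

Several of our tools are adapted from elsewhere.

- Bounding the mass at a fixed overlap with the spike by Guerra's interpolation [Gu] follows El Alaoui and Krzakala [EK].
- Interpolating a characteristic function is due to Guerra and Toninelli [GT].
- Truncating a second moment by the mass of a cluster comes from random constraint satisfaction; see [CZ].
- Section 7 follows Chatterjee's proof of disorder chaos [Cha], which rests on an argument of Latała [Ta, §1.4].

### 2.2. Results used in the proofs

We use Gaussian concentration, integration by parts and the Poincaré inequality freely. For odd $p$ we also need Talagrand's positivity principle, in the form given by Panchenko.

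**Theorem 5** ([Pa]). *For each $\eta>0$ there is a random field $\mathfrak g$ on the sphere with the following properties. Given some auxiliary random coefficients, $\mathfrak g$ is centered Gaussian, with variance bounded by a constant depending only on $\eta$. For every $N$ and every probability measure $\nu$ on the sphere, the measure $\nu_{\mathfrak g}\propto e^{\mathfrak g}\nu$ satisfies $\mathbb E\,\nu_{\mathfrak g}^{\otimes2}(R\le-\eta)\le\eta$.*

For $\sigma\in\Sigma_N$ and $\tau\sim\mu$, the variable $\sqrt N R(\sigma,\tau)$ is $1$-subgaussian. In particular,
$$\int e^{NR(\sigma,\tau)^2/4}\,d\mu(\tau)\le\sqrt2. \tag{2.1}$$
The laws of $H_N$ and $\mu$ are invariant under a group acting transitively on $\Sigma_N$, namely sign changes or rotations. We may therefore fix $\sigma_*$ whenever convenient.

Throughout, $G=\beta H_N$ and
$$\xi(x)=\beta^2x^p,\qquad\theta(m)=m\xi'(m)-\xi(m),\qquad\Delta_m(x)=\xi(x)-\xi'(m)x+\theta(m).$$
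Thus $\varphi_\beta(m)=\psi(\xi'(m))-\theta(m)/2$. For $m\in[0,1]$ and $x\in[-1,1]$,
$$|\Delta_m(x)|\le C(x-m)^2,\qquad \Delta_m(x)\ge0\ \text{ if $p$ is even or }x\ge-m. \tag{2.2}$$
The sign follows from convexity, except when $p$ is odd and $x\in[-m,0]$. In that case $\Delta_m(x)\ge(p-2)\beta^2m^p$. Constants $c,C>0$ do not depend on $N$ and may change from line to line.

## 3. Outline of the proof of Theorem 1

Fix $\varepsilon\in(0,1/2)$ such that $|\xi(x)|\le x^2/8$ for $|x|\le\varepsilon$ and $\beta\le2\beta_c$. Define
$$w(\sigma)=e^{G(\sigma)-N\beta^2/2},\qquad W(\sigma)=\int_{|R(\sigma,\tau)|>\varepsilon}w(\tau)\,d\mu(\tau).$$
Then $L_N=\int w\,d\mu$, and $W(\sigma)$ is the mass of the two caps around $\pm\sigma$.

### Planting

Weighting the disorder by $w(\sigma_*)$ adds the spike $N\xi(R(\cdot,\sigma_*))$ to $G$. Under this planted law, $W(\sigma_*)$ comes from the band $|R(\cdot,\sigma_*)|\approx q$, and we show that $N^{-1/2}\log W(\sigma_*)\to\mathcal G_s$.

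Points with $W\gg1$ carry a fraction $\Phi(\kappa s)$ of $\mathbb EL_N$. Typically no such point exists, because $W\le L_N$ and $\mathbb EL_N=1$. The points with $W\ll1$ carry the remaining fraction, and their total weight concentrates.

### The mass of the critical band

The difficulty is to find the mean of $\log W(\sigma_*)$ with error $o(\sqrt N)$, at a point where two phases coexist. Interpolation bounds the mean log-mass of a sub-band of width $u$ with error $O(Nu^2)$, which is small enough if $u\ll N^{-1/4}$. Only overlaps within $O(N^{-1/4})$ of $q$ can contribute, so boundedly many sub-bands matter.

Taking the maximum over these sub-bands could still cost order $\sqrt N$. It does not, because their log-masses fluctuate together. This follows from the Poincaré inequality and a purely qualitative concentration of the overlap.

### Two bands

In the second moment of the truncated weight, close pairs are negligible by construction. For nearly orthogonal pairs, we need the two truncation events to be asymptotically independent. We prove this first for weakly correlated disorders and then extend it by log-convexity.

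## 4. The critical overlap

Write $R_*=R(\sigma,\sigma_*)$, and let $\mathbf z$ be a standard Gaussian vector in $\mathbb R^N$.

**Lemma 6.** *Let $V_N(r)=\log\int\exp(\sqrt r\,\mathbf z\cdot\sigma+NrR_*-Nr/2)\,d\mu(\sigma)$. Then $\mathbb EV_N(r)=N\psi(r)+O(\log N)$, uniformly for bounded $r$. If $r_N\to r>0$, then $N^{-1/2}(V_N(r_N)-N\psi(r_N))\to\mathcal N(0,v_0^2(r))$.*

*Proof.* On the cube, $V_N$ is a sum of i.i.d. terms. On the sphere, put $a=|\sqrt r\,\mathbf z+r\sigma_*|^2/N$. Laplace's method gives
$$V_N=N\Lambda(a)-Nr/2+O(\log N+\sqrt a),\qquad\Lambda(a)=\max_{|x|<1}\{\sqrt a\,x+\tfrac12\log(1-x^2)\}.$$
Here $\Lambda'(a)=(1+\sqrt{1+4a})^{-1}$ and $\Lambda(r+r^2)=\psi(r)+r/2$. The variable $a$ is asymptotically normal, with mean $r+r^2$ and variance $(2r^2+4r^3)/N$. Expanding $\Lambda$ at $r+r^2$ gives both claims. ∎

Put $h=2\psi'$. On the sphere, $h(r)=r/(1+r)$. On the cube, integration by parts gives
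$$h(r)=\mathbb E\tanh^2(r+\sqrt rg),\qquad h'(r)=\mathbb E\operatorname{sech}^4(r+\sqrt rg)=e^{-r/2}\,\mathbb E\operatorname{sech}^3(\sqrt rg).$$
In both cases $h(0)=0$, $h<1$, and
$$(1-h)^2\le h'<1\quad\text{on }(0,\infty). \tag{4.1}$$
In particular, $\psi$ is convex. Facts related to the next lemma appear, for the cube, in Zhou's study of the Parisi measure [Zh]. We give a direct proof.

**Lemma 7.** *If $\beta<\beta_c$, then $\varphi_\beta<0$ on $(0,\infty)$. The function $\varphi_{\beta_c}$ is negative on $(0,\infty)$ except at one point $q$, where it vanishes. Moreover, $q=h(p\beta_c^2q^{p-1})$, $\varphi_{\beta_c}''(q)<0$, and $1/2<q<1$.*

*Proof.* In the variable $r=\xi'(m)$,
$$\varphi_\beta=\psi(r)-c_p\,\beta^{-2/(p-1)}r^{p/(p-1)}$$
for a constant $c_p>0$. The ratio $\psi(r)/r^{p/(p-1)}$ tends to zero at $0$ and at $\infty$, so it attains its maximum. This proves the first claim. It also shows that $\varphi_{\beta_c}\le0$, that $\varphi_{\beta_c}<0$ just to the right of $0$, and that $\varphi_{\beta_c}$ has a positive zero.

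Next, $k(r)=rh''(r)/h'(r)$ is strictly decreasing. On the sphere, $k(r)=-2r/(1+r)$. On the cube,
$$k(r)=-\tfrac r2-\tfrac12+\tfrac12E_r[x^2],$$
where $E_r$ refers to the density proportional to $\operatorname{sech}^3(\sqrt rx)e^{-x^2/2}$. The derivative of $E_r[x^2]$ is a negative multiple of the covariance of $x^2$ and $x\tanh(\sqrt rx)$. This covariance is nonnegative, since both functions increase with $|x|$.

It follows that
$$\frac{h(r)}{rh'(r)}=\int_0^1\frac{h'(ur)}{h'(r)}\,du$$
is strictly increasing. Hence $D(m)=\log\big(h(\xi'(m))/m\big)$ is a strictly concave function of $\log m$.

Now $\varphi_\beta'(m)=\frac12\xi''(m)\big(h(\xi'(m))-m\big)$ has the sign of $D(m)$, which is negative near $0$ and for $m\ge1$. At $\beta_c$ it must be positive somewhere, so $D$ has exactly two zeros, both simple. The larger one is the only positive zero $q$ of $\varphi_{\beta_c}$, and $\varphi_{\beta_c}''(q)<0$.

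Finally, let $r=\xi'(q)$ at $\beta=\beta_c$, and let $\rho=h^{-1}$. The equation $\varphi_{\beta_c}(q)=0$ reads $\int_0^rh=(1-1/p)qr$. Since $p\ge3$, it implies
$$\int_0^q\big(u-\tfrac23q\big)\rho'(u)\,du\ge0.$$
If $q\le1/2$, then $1<\rho'\le4$ on $(0,q)$ by (4.1). The integral would then be smaller than $-\frac29q^2+\frac4{18}q^2=0$, a contradiction. ∎

Fix $\delta>0$ such that
$$\tfrac12<q-2\delta,\qquad q+2\delta<1,\qquad2(q-\delta)^2>q. \tag{4.2}$$
We use the ranges of overlaps
$$I=[q-\delta,q+\delta],\qquad A=[-\varepsilon,\varepsilon],\qquad B_\eta=\{x\in[-1,1]:\ |x|\ge\eta,\ \big||x|-q\big|\ge\eta\}.$$
If $\eta\le\min(\varepsilon,\delta)$, then $I$, $-I$, $A$ and $B_\eta$ cover $[-1,1]$.

## 5. Masses of bands under the planted law

Put $r=\xi'(q)$, $\theta=\theta(q)$ and $\Delta=\Delta_q$. For $t\in[0,1]$ define
$$\ell_t(\sigma)=\sqrt t\,G(\sigma)+tN\Big(\xi(R_*)-\frac{\beta^2}2\Big)+\sqrt{(1-t)r}\,\mathbf z\cdot\sigma+(1-t)Nr\Big(R_*-\frac12\Big).$$
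For $B\subset[-1,1]$ with $\mu(R_*\in B)>0$, let
$$X_t(B)=\log\int_{R_*\in B}e^{\ell_t}\,d\mu,\qquad a_t=N\big(\psi(r)-t\theta/2\big).$$
Write $\langle\cdot\rangle_{t,B}$ for the associated Gibbs average, and $R_{12}$ for the overlap of two independent samples. We omit $B$ when $B=[-1,1]$. Under $\mathbb Q$, the variables $\log L_N$ and $\log W(\sigma_*)$ are distributed jointly as $X_1$ and $X_1(A^c)$.

We record three facts.

First, $X_t(B)$ is a $C\sqrt N$-Lipschitz function of $(J,\mathbf z)$. It is therefore subgaussian on the scale $\sqrt N$. In particular, for a union of boundedly many sets, $\mathbb EX_t(\bigcup_j B^j)\le\max_j\mathbb EX_t(B^j)+C\sqrt N$.

Second, $\langle\cdot\rangle_t$ is the posterior law of $\sigma_*$ given the spiked tensor of strength $\sqrt t\beta$ and the vector $\sqrt{(1-t)r}\,\sigma_*+\mathbf z$. Hence
$$R_*\text{ and }R_{12}\text{ have the same law under }\mathbb E\langle\cdot\rangle_t. \tag{5.1}$$

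Third, let $F$ be smooth with bounded first and second derivatives, and write $X=X_t(B)$. Integration by parts gives
$$\frac d{dt}\mathbb EF(X)=N\,\mathbb E\Big[F'(X)\Big\langle\Delta(R_*)-\frac{\Delta(R_{12})}2-\frac\theta2\Big\rangle_{t,B}\Big]+\frac N2\,\mathbb E\Big[F''(X)\big\langle\Delta(R_{12})-\theta\big\rangle_{t,B}\Big]. \tag{5.2}$$

### 5.1. An upper bound and a sum rule

**Lemma 8.** *Let $\beta\le2\beta_c$, $t,m\in[0,1]$ and $B\subset[m-u,m+u]\cap[0,1]$. Then*
$$\mathbb EX_t(B)\le a_t+tN\big(\varphi_\beta(m)-\varphi_\beta(q)\big)+CNu^2+e_N. \tag{5.3}$$
*Here $e_N=o(N)$ uniformly in the parameters, and $e_N=O(\log N)$ if $m\ge1/2$ and $B\subset[1/2,1]$. Moreover, for every $B\subset[0,1]$,*
$$\mathbb EX_t(-B)\le\mathbb EX_t(B)-2N\inf_{x\in B}\big\{(1-t)rx+t\,\mathbf 1_{\{p\text{ odd}\}}\,\xi(x)\big\}. \tag{5.4}$$

*Proof.* Let $\mathbf z'$ be an independent copy of $\mathbf z$. Keeping the other terms of $\ell_t$ fixed, interpolate from
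$$\sqrt{t\xi'(m)}\,\mathbf z'\cdot\sigma-tN\xi'(m)/2\qquad\text{to}\qquad\sqrt t\,G(\sigma)-tN\beta^2/2.$$
The derivative of the mean log-mass is $\frac{tN}2\big(\theta(m)-\mathbb E\langle\Delta_m(R_{12})\rangle\big)$.

If $B\subset[1/2,1]$, then $R_{12}\ge-1/2$. If also $m\ge1/2$, then $\Delta_m(R_{12})\ge0$ by (2.2). In the general case, add the field of Theorem 5 to the interpolating Hamiltonian. This changes the endpoints by $O_\eta(1)$ and ensures $\mathbb E\langle\Delta_m(R_{12})\rangle\ge-C\eta$, where $\eta$ is arbitrary. So the interpolation adds at most $tN\theta(m)/2+e_N$.

Put $r_m=t\xi'(m)+(1-t)r$. On $B$,
$$t\xi(R_*)+(1-t)rR_*\le r_mR_*-t\theta(m)+Cu^2.$$
Dropping the constraint and using Lemma 6, we get
$$\mathbb EX_t(B)\le N\psi(r_m)-tN\theta(m)/2+CNu^2+e_N.$$
Convexity of $\psi$ gives (5.3).

For (5.4), substitute $\sigma\mapsto-\sigma$. This preserves $\mu$ and the law of the random part of $\ell_t$, and it lowers the deterministic part by at least the stated amount. ∎

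From here until the end of Section 8, $\beta=\beta_c+s/\sqrt N$ with $s\in\mathbb R$ fixed. Lemma 7 gives $\partial_\beta\varphi_\beta(q)=\beta_cq^p$ at $\beta=\beta_c$, so
$$a_1=s\beta_cq^p\sqrt N+O(1),\qquad a_t=a_1+N(1-t)\theta/2. \tag{5.5}$$
The difference $\varphi_\beta-\varphi_{\beta_c}$ is $CN^{-1/2}$-Lipschitz on $[0,1]$. Therefore
$$\varphi_\beta(m)-\varphi_\beta(q)\le-c(m-q)^2+C/N\qquad\text{for }|m-q|\le2\delta. \tag{5.6}$$

**Lemma 9.** *Uniformly in $t\in[0,1]$,*
$$\mathbb EX_t=a_t+\frac N2\int_0^t\mathbb E\langle|\Delta(R_*)|\rangle_{t'}\,dt'+O(\log N).$$

*Proof.* By (5.1), (5.2) and Lemma 6, the formula holds without the absolute value. By (2.2), $\Delta(x)<0$ is possible only if $p$ is odd and $x<-q$. In that case (5.4) gives $\mathbb EX_t([-1,-q])\le\mathbb EX_t-2N\xi(q)$. Concentration then gives $\mathbb E\langle\mathbf 1\{R_*<-q\}\rangle_t\le e^{-cN}$ for large $N$. ∎

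### 5.2. Contributions of the different ranges

Let $T_N=[1-N^{-1/3},1]$.

**Lemma 10.** *The following hold uniformly in $t\in T_N$, for large $N$.*

1. *For each $\eta>0$, $\mathbb EX_t(B_\eta)\le-c(\eta)N$.*
2. *$\mathbb Ee^{X_t(A)}\le\sqrt2\exp\big(2r^2N(1-t)^2\big)$.*
3. *If $t=1-K_N/\sqrt N$ with $K_N\to\infty$, then $\mathbb E[X_t-X_t(I)]=o(\sqrt N)$.*
4. *$\mathbb EX_t(I)=o(N)$ and $\mathbb EX_t=o(N)$.*

*Proof.* We have $a_t=O(N^{2/3})$. Cover $B_\eta\cap[0,1]$ by finitely many short intervals and apply Lemmas 7 and 8. This proves (1). The same argument gives $\mathbb EX_t(\pm I)\le o(N)$.

For $R_*\in A$,
$$\log\mathbb Ee^{\ell_t(\sigma)}=N\big(t\xi(R_*)+(1-t)rR_*\big)\le NR_*^2/4+2r^2N(1-t)^2.$$
So (2) follows from (2.1).

For (3), fix $\eta\le\min(\varepsilon,\delta)$. By Lemma 9 and (5.5), $\mathbb EX_t\ge cK_N\sqrt N$. The means of $X_t(A)$ and $X_t(B_\eta)$ are at most $CN^{1/3}$. By (5.4), $\mathbb EX_t(-I)\le\mathbb EX_t(I)-cK_N\sqrt N$. Hence $\mathbb EX_t(I)\ge\mathbb EX_t-C\sqrt N$, and $\mathbb EX_t(I)$ exceeds each of the other three means by at least $cK_N\sqrt N$.

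For a centered variable $D$ and $b>0$,
$$\mathbb E(D-b)_+\le\operatorname{Var}(D)/(4b). \tag{5.7}$$
Applying this to the three differences gives $\mathbb E[X_t-X_t(I)]\le\log4+C\sqrt N/K_N$.

In particular, $\mathbb EX_t(I)\ge0$ at $t=1-N^{-1/3}$. By (5.2), $\mathbb EX_t(I)$ is $CN$-Lipschitz in $t$, so $\mathbb EX_t(I)\ge-CN^{2/3}$ on $T_N$. Together with the upper bounds above, this proves (4). ∎

### 5.3. Overlaps inside the band

**Lemma 11.** *For every $\eta>0$ there is $c>0$ such that, uniformly in $t\in T_N$, with probability tending to one,*
$$\big\langle\mathbf 1\{|R_*-q|>\eta\}+\mathbf 1\{|R_{12}-q|>\eta\}\big\rangle_{t,I}\le e^{-cN}.$$

*Proof.* We may assume $\eta$ is small. Let $\nu$ be the Gibbs measure on the band $\{R_*\in I\}$.

Lemma 10(1), Lemma 10(4) and concentration give $\mathbb E\langle\mathbf 1\{R_*\in B_\eta\}\rangle_t\le e^{-cN}$. By (5.1), the same bound holds for $R_{12}$. Also, $X_t-X_t(I)=o(N)$ in probability. By Markov's inequality, with probability tending to one,
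$$\nu(R_*\in B_\eta)+\nu^{\otimes2}(R_{12}\in B_\eta)\le e^{-cN}.$$
It remains to bound $\pi=\nu^{\otimes2}(R_{12}\le\eta)$.

Sample $\sigma^1,\dots,\sigma^k,\tau^1,\dots,\tau^k$ independently from $\nu$. By two applications of Jensen's inequality, all $k^2$ overlaps $R(\sigma^i,\tau^j)$ are at most $\eta$ with probability at least $\pi^{k^2}$.

Suppose that this happens, and that all overlaps within each of the two groups are at most $q+\eta$. The vector $b=k^{-1}\sum_i(\sigma^i+\tau^i)$ then satisfies
$$4(q-\delta)^2\le(b\cdot\sigma_*/N)^2\le|b|^2/N\le2q+4\eta+2/k.$$
For small $\eta$ and a large fixed $k$, this contradicts (4.2). Therefore
$$\pi^{k^2}\le k^2\,\nu^{\otimes2}(R_{12}>q+\eta)\le k^2e^{-cN}.\qquad∎$$

## 6. A central limit theorem for the critical band

The result of this section is the following.

**Proposition 12.** *We have $v^2\ge\beta_c^2q^{2p}$. In distribution,*
$$N^{-1/2}X_1(I)\to\mathcal G_s,\qquad N^{-1/2}X_1(A^c)\to\mathcal G_s.$$

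### 6.1. The mean

**Lemma 13.** *Uniformly in $t\in T_N$, $\mathbb EX_t(I)\le a_t+o(\sqrt N)$.*

*Proof.* Fix $\omega>0$ and put $u=\omega N^{-1/4}$. For $j\in\mathbb Z$ let
$$I_j=I\cap[q+(2j-1)u,\ q+(2j+1)u],$$
discarding those $j$ for which $\mu(R_*\in I_j)=0$. By Lemma 8 and (5.6), there are constants $C_0,c$ independent of $\omega$ such that, for large $N$,
$$b_j:=a_t+C_0\omega^2\sqrt N-\mathbb EX_t(I_j)\ge c\,\omega^2j^2\sqrt N.$$
Let $D_j$ be the variable $X_t(I_j)-X_t(I)$ minus its mean. Since $X_t(I)\le\max_jX_t(I_j)+\log N$,
$$\mathbb EX_t(I)\le a_t+C_0\omega^2\sqrt N+\log N+\sum_j\mathbb E(D_j-b_j)_+. \tag{6.1}$$
We have $\operatorname{Var}D_j\le CN$. By (5.7), the terms with $|j|>j_0$ sum to at most $C\sqrt N/(\omega^2j_0)$.

Now fix $j$. If $b_j\ge N^{3/4}$, its term is at most $CN^{1/4}$. Otherwise, $X_t(I)-X_t(I_j)=o(N)$ in probability, by Lemma 10(4). Let $\nu$ and $\nu_j$ be the Gibbs measures on the bands $I$ and $I_j$. Then $\nu_j\le e^{o(N)}\nu$, so Lemma 11 shows that $R_{12}\to q$ under each of $\nu\otimes\nu$, $\nu_j\otimes\nu$ and $\nu_j\otimes\nu_j$.

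Put $\zeta=t\xi(R_{12})+(1-t)rR_{12}$. The Poincaré inequality gives
$$\operatorname{Var}D_j\le N\,\mathbb E\big[(\nu_j\otimes\nu_j)(\zeta)-2(\nu_j\otimes\nu)(\zeta)+(\nu\otimes\nu)(\zeta)\big]=o(N).$$
So in either case the $j$-th term of (6.1) is $o(\sqrt N)$. Divide (6.1) by $\sqrt N$, and let $N\to\infty$, then $j_0\to\infty$, then $\omega\to0$. ∎

### 6.2. Proof of Proposition 12

By Lemma 11,
$$\epsilon_N:=\sup_{t\in T_N}\mathbb E\big\langle|\Delta(R_*)|+|\Delta(R_{12})|\big\rangle_{t,I}\to0.$$
Choose $K_N\to\infty$ with $K_N\le N^{1/6}$ and $K_N\epsilon_N\to0$. Put $t_0=1-K_N/\sqrt N$.

Lemmas 10(3) and 13 give $\mathbb EX_{t_0}\le a_{t_0}+o(\sqrt N)$. By Lemma 9 and (5.1),
$$\sqrt N\int_0^{t_0}\mathbb E\big\langle|\Delta(R_*)|+|\Delta(R_{12})|\big\rangle_t\,dt\to0. \tag{6.2}$$

Fix $y\in\mathbb R$, and let $\chi_B(t)=\mathbb E\exp\big(iy(X_t(B)-a_t)/\sqrt N\big)$. By (5.2),
$$\chi_B'(t)=\frac{y^2\theta}2\chi_B(t)+O\Big(\sqrt N\,\mathbb E\big\langle|\Delta(R_*)|+|\Delta(R_{12})|\big\rangle_{t,B}\Big).$$
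We integrate this equation with $B=[-1,1]$ on $[0,t_0]$, and with $B=I$ on $[t_0,1]$. On the first interval the error integrates to $o(1)$ by (6.2). On the second it integrates to $O(K_N\epsilon_N)$. By Lemma 10(3), changing $B$ at $t_0$ costs $o(1)$.

The initial value is given by Lemma 6, since $X_0=V_N(r)$. Recalling (1.1), we obtain
$$\chi_I(1)\to e^{-y^2v^2/2}.$$
Lévy's continuity theorem and (5.5) show that $v^2\ge0$ and that $N^{-1/2}X_1(I)\to\mathcal G_s$.

By concentration, also $\operatorname{Var}X_1(I)/N\to v^2$. Integration by parts and Lemma 11 give
$$\operatorname{Cov}\big(X_1(I),G(\sigma_*)\big)=N\,\mathbb E\langle\xi(R_*)\rangle_{1,I}=N\big(\beta_c^2q^p+o(1)\big).$$
Since $\operatorname{Var}G(\sigma_*)=N\beta^2$, the Cauchy–Schwarz inequality yields $v^2\ge\beta_c^2q^{2p}$.

Finally, $I\subset A^c\subset I\cup(-I)\cup B_\eta$ for small $\eta$. The range $B_\eta$ has exponentially small mass, by Lemma 10(1). For odd $p$ so does $-I$, by (5.4). For even $p$ we have $X_1(-I)=X_1(I)$. Thus $X_1(A^c)-X_1(I)$ is bounded in probability. ∎

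## 7. Independence of bands

We now let the center vary while the disorder is held fixed. For $\sigma\in\Sigma_N$, let $Y_\sigma$ be the variable $X_1(I)$ with $\sigma_*=\sigma$, and let $\nu_\sigma$ be the corresponding Gibbs measure on the band. Both are functions of $J$.

**Proposition 14.** *Let $f$ be smooth, with $f$ and $f'$ bounded. Then*
$$S:=\int f\big(Y_\sigma/\sqrt N\big)\,d\mu(\sigma)\longrightarrow\mathbb Ef(\mathcal G_s)\quad\text{in }L^2.$$

*Proof.* The mean converges by Proposition 12, so we bound the variance. Let $J^t=tJ+\sqrt{1-t^2}J'$, where $J'$ is an independent copy of $J$. The Hermite expansion of $S$ shows that
$$\operatorname{Var}S=\int_0^1\Xi(t)\,dt,\qquad\Xi(t)=\mathbb E\big[\nabla S(J)\cdot\nabla S(J^t)\big],$$
and that $\Xi$ is a power series in $t$ with nonnegative coefficients.

Let $\sigma,\tau\sim\mu$ be independent. Sample $\rho^1,\rho^2$ from $\nu_\sigma(J)$ and $\tilde\rho^1,\tilde\rho^2$ from $\nu_\tau(J^t)$. Write $\mathsf E_t$ for the total expectation, and $Q_{ij}=R(\rho^i,\tilde\rho^j)$. Computing the gradients gives
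$$0\le\Xi(t)\le\beta^2\|f'\|_\infty^2\,\mathsf E_t|Q_{11}|^p. \tag{7.1}$$

Let $U(t,a)=\mathsf E_te^{aNQ_{11}^2}$ for $a\ge0$. Integration by parts gives
$$\partial_tU=N\,\mathsf E_t\Big[e^{aNQ_{11}^2}\big(\xi(Q_{11})-\xi(Q_{12})-\xi(Q_{21})+\xi(Q_{22})\big)\Big].$$
We have $|\xi(x)|\le\beta^2x^2$, and $xe^{ay}\le xe^{ax}+ye^{ay}$ for $x,y\ge0$. All the $Q_{ij}$ have the same law. Hence $\partial_tU\le7\beta^2\partial_aU$.

At $t=0$, the points $\rho^1$ and $\tilde\rho^1$ are independent, and each has law $\mu$ by symmetry. So (2.1) gives
$$U\big(t,\tfrac14-7\beta^2t\big)\le U\big(0,\tfrac14\big)\le\sqrt2$$
as long as the second argument is nonnegative. By (7.1), there is a fixed $t_1\in(0,1)$ with $\Xi(t_1)=O(N^{-p/2})$.

Also $\Xi(1)\le C$. Hölder's inequality gives $\Xi(t_1^\alpha)\le\Xi(t_1)^\alpha\,\Xi(1)^{1-\alpha}$ for $\alpha\in(0,1)$. Thus $\Xi(t)\to0$ for every $t<1$, and $\operatorname{Var}S\to0$ by bounded convergence. ∎

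## 8. Proof of Theorem 1

### 8.1. Real arguments

Fix $a>0$. Let $f$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-2a]$ and to $0$ on $[-a,\infty)$. Put
$$f_\sigma=f\big(N^{-1/2}\log W(\sigma)\big),\qquad\tilde L=\int w(\sigma)f_\sigma\,d\mu(\sigma).$$
By planting and Proposition 12, $\mathbb E\tilde L\to\mathbb Ef(\mathcal G_s)$. We claim that
$$\limsup_{N\to\infty}\mathbb E\tilde L^2\le\big(\mathbb Ef(\mathcal G_s)\big)^2. \tag{8.1}$$

Pairs with $|R(\sigma,\tau)|>\varepsilon$ contribute at most
$$\mathbb E\int w(\sigma)f_\sigma W(\sigma)\,d\mu(\sigma)\le e^{-a\sqrt N}.$$
The remaining pairs contribute
$$\iint_{|R(\sigma,\tau)|\le\varepsilon}e^{N\xi(R(\sigma,\tau))}\;\mathbb E^{\sigma,\tau}[f_\sigma f_\tau]\,d\mu(\sigma)\,d\mu(\tau),$$
where $\mathbb E^{\sigma,\tau}$ means that $G$ is replaced by $G+N\xi(R(\cdot,\sigma))+N\xi(R(\cdot,\tau))$.

The exponential factor may be dropped. Indeed, by the choice of $\varepsilon$,
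$$\iint_{|R|\le\varepsilon}\big|e^{N\xi(R)}-1\big|\le\iint N\beta^2|R|^pe^{NR^2/8}=O(N^{1-p/2}).$$

With both spikes present, restriction to the band and Jensen's inequality give
$$\log W(\sigma)\ge Y_\sigma+N\int\xi(R(\rho,\tau))\,d\nu_\sigma(\rho).$$
The measure $\nu_\sigma$ does not depend on $\tau$. Hence the absolute value of the last term has $\mu(d\tau)$-average $O(N^{1-p/2})$. The same holds with $\sigma$ and $\tau$ exchanged. Since $f$ is nonincreasing, Lipschitz and $[0,1]$-valued, the remaining pairs contribute at most $\mathbb ES^2+o(1)$.

Proposition 14 now gives (8.1). Therefore $\tilde L\to\mathbb Ef(\mathcal G_s)$ in $L^2$.

It remains to control $L_N-\tilde L$. The points with $-2a\le N^{-1/2}\log W(\sigma)\le a$ have expected total weight $P(-2a\le\mathcal G_s\le a)+o(1)$. A point with $W(\sigma)>e^{a\sqrt N}$ can exist only if $L_N>e^{a\sqrt N}$, which has probability at most $e^{-a\sqrt N}$. Letting $a\to0$, we conclude that
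$$L_N(\beta_c+s/\sqrt N)\to P(\mathcal G_s<0)=\Phi(-\kappa s)\quad\text{in probability}.$$

### 8.2. Complex arguments

For real $s$ and $y$,
$$\big|L_N\big(\beta_c+(s+iy)/\sqrt N\big)\big|\le e^{y^2/2}L_N\big(\beta_c+s/\sqrt N\big),$$
and the right side has mean $e^{y^2/2}$. By Cauchy's formula, the supremum of $|L_N(\beta_c+z/\sqrt N)|$ over any disc has bounded mean. By Montel's theorem, these random entire functions form a tight sequence.

Any subsequential limit agrees almost surely with $\Phi(-\kappa z)$ at all real rational points, and hence everywhere. Since the limit is deterministic, the convergence holds in probability. ∎

## 9. Proofs of Theorems 3 and 4

### 9.1. Proof of Theorem 3

By Theorem 1 and bounded convergence,
$$\|\mathbb Q-\mathbb P\|_{\rm TV}=\mathbb E(1-L_N)_+\to\Phi(\kappa s).$$
Likewise, $\mathbb P(L_N>2)\to0$ and $\mathbb Q(L_N\le2)=\mathbb E[L_N\mathbf 1\{L_N\le2\}]\to\Phi(-\kappa s)$. This proves (1).

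Under $\mathbb Q$, write $L_N=e^{X_1(A^c)}+e^{X_1(A)}$. The second term has mean at most $\sqrt2$, by Lemma 10(2). Also $\mathbb Q(L_N\le\eta)\le\eta$ for all $\eta>0$. Hence
$$\log L_N-\max\big(X_1(A^c),0\big)\quad\text{is bounded in probability}. \tag{9.1}$$
Proposition 12 gives the convergence in distribution in (2). The means converge because $X_1$ is subgaussian on the scale $\sqrt N$.

The error in (3) equals $1-\mathbb E\langle R_*^p\rangle_1$. By (9.1) and Proposition 12, the posterior mass of $\{R_*\in A^c\}$ converges in distribution to $\mathbf 1\{\mathcal G_s>0\}$. For each $\eta>0$, the posterior mass of $B_\eta$ tends to zero. For odd $p$, so does that of $-I$. Therefore $\mathbb E\langle R_*^p\rangle_1\to q^p\Phi(\kappa s)$. ∎

### 9.2. Proof of Theorem 4

Fix $\beta<\beta_c$. Lemma 7, Lemma 8 with $t=1$, and concentration give $c,c'>0$ such that
$$\mathbb Q\big(W(\sigma_*)>e^{-cN}\big)\le e^{-c'N}.$$
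Let $\tilde L=\int w\,\mathbf 1\{W\le e^{-cN}\}\,d\mu$. Then $\mathbb E(L_N-\tilde L)\le e^{-c'N}$. Splitting pairs as in Section 8.1 and discarding the truncation on the far pairs,
$$\mathbb E\tilde L^2\le e^{-cN}+\iint_{|R|\le\varepsilon}e^{N\xi(R)}.$$

Let $d=1$ for even $p$ and $d=2$ for odd $p$. Let $\Pi$ be the projection of $L_N$ onto Hermite polynomials in $J$ of degree at most $d$. Since $\int G\,d\mu=0$ for odd $p$,
$$\Pi-1=\int G\,d\mu\quad(p\text{ even}),\qquad\Pi-1=\tfrac12\int(G^2-N\beta^2)\,d\mu\quad(p\text{ odd}).$$
Moreover,
$$\mathbb E[L_N\Pi]=\mathbb E\Pi^2=\sum_{k\le d}\iint\frac{(N\xi(R))^k}{k!}.$$

Under $\mathbb Q$, the second moment of $\Pi$ is polynomial in $N$. By Cauchy–Schwarz, $\mathbb E[(L_N-\tilde L)\Pi]$ is therefore exponentially small. Consequently,
$$\mathbb E(\tilde L-\Pi)^2\le\iint|N\xi(R)|^{d+1}e^{NR^2/8}+O(e^{-c''N})=O\big(N^{(d+1)(1-p/2)}\big).$$
This is of smaller order than
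$$\operatorname{Var}\Pi=\frac{(N\beta^2)^d}{d!}\iint R^{dp}\sim\frac{\beta^{2d}(dp-1)!!}{d!}\,N^{d(1-p/2)}.$$
So it suffices to show that $\Pi$, centered and normalized, is asymptotically normal.

For even $p$, $\Pi$ is Gaussian. For odd $p$, we have $\Pi-1=\frac12\sum_i\lambda_i(g_i^2-1)$, where the $g_i$ are i.i.d. standard normal and the $\lambda_i$ are the eigenvalues of the kernel $N\xi(R)$ on $L^2(\mu)$. The kernel annihilates constants. Its other eigenspaces are sums of spaces of Walsh characters, or of spherical harmonics, of degrees between $1$ and $p$. For $N>p$, each nonzero eigenvalue thus has multiplicity at least $N$. Hence $\max_i\lambda_i^2\le N^{-1}\sum_i\lambda_i^2$, and Lindeberg's theorem applies. ∎

## 10. Concluding remarks

### The constant $\kappa$

Proposition 12 shows that $\kappa\le1$. The corresponding constant for the random energy model is $1$.

On the sphere, the equations for $q$ reduce to
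$$\beta_c^2q^p=\frac{q^2}{p(1-q)}=-q-\log(1-q),$$
and (1.1) becomes $v^2=\sum_{k\ge3}q^k/k$. For $p=3$ this gives $q\approx0.645$, $\beta_c\approx1.207$ and $\kappa\approx0.76$.

### Other priors

The proof uses the symmetry of $\mu$ and the bound $q>1/2$. We expect a Gaussian profile at every nondegenerate first-order detection threshold, for example in sparse PCA. For matrices, the limit in Theorem 1 should then be multiplied by a log-normal variable. We do not prove these statements.

### Fluctuations inside the window

Theorem 1 gives no rate of convergence. Proposition 12 suggests that the heaviest bands contribute a $1$-stable fluctuation of order $N^{-1/2}$ to $L_N(\beta_c)$. By Theorem 4, this would be comparable to the Gaussian fluctuation for $p=3,4$ and would dominate it for $p\ge5$. A proof would require a quantitative form of Proposition 14, and we leave this open.

## References

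[BKL] A. Bovier, I. Kurkova, M. Löwe. Fluctuations of the free energy in the REM and the $p$-spin SK models. *Ann. Probab.* 30 (2002).

[BS] A. Bovier, A. Schertzer. Fluctuations of the free energy in $p$-spin SK models on two scales. *Probab. Theory Related Fields* (2024).

[Cha] S. Chatterjee. Disorder chaos and multiple valleys in spin glasses. arXiv:0907.3381.

[Ch] W.-K. Chen. Phase transition in the spiked random tensor with Rademacher prior. *Ann. Statist.* 47 (2019).

[CLSX] Y. Cheng, S.-H. Liu, Q.-M. Shao, J.-Y. Xu. Critical-window fluctuations and disorder universality for the Sherrington–Kirkpatrick model. arXiv:2609.07446.

[CZ] A. Coja-Oghlan, L. Zdeborová. The condensation transition in random hypergraph 2-coloring. *SODA* (2012).

[De] B. Derrida. The zeroes of the partition function of the random energy model. *Physica A* 177 (1991).

[DH] H. Du, B. Huang. Fluctuations of the Sherrington–Kirkpatrick free energy at critical temperature. arXiv:2607.02172.

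[EK] A. El Alaoui, F. Krzakala. Estimation in the spiked Wigner model: a short proof of the replica formula. *ISIT* (2018).

[EKJ] A. El Alaoui, F. Krzakala, M. I. Jordan. Fundamental limits of detection in the spiked Wigner model. *Ann. Statist.* 48 (2020).

[Gu] F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. *Comm. Math. Phys.* 233 (2003).

[GT] F. Guerra, F. L. Toninelli. Central limit theorem for fluctuations in the high temperature region of the Sherrington–Kirkpatrick spin glass model. *J. Math. Phys.* 43 (2002).

[HMP] B. Huang, A. Montanari, H. T. Pham. Approximating the Gibbs measure of spherical spin glasses to within $o(N^{-1/2})$ in the replica symmetric phase. arXiv:2610.32649.

[HMRW] B. Huang, S. Mohanty, A. Rajaraman, D. X. Wu. Weak Poincaré inequalities, simulated annealing, and sampling from spherical spin glasses. arXiv:2411.09075.

[JLM] A. Jagannath, P. Lopatto, L. Miolane. Statistical thresholds for tensor PCA. *Ann. Appl. Probab.* 30 (2020).

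[KK] Z. Kabluchko, A. Klimovsky. Complex random energy model: zeros and fluctuations. *Probab. Theory Related Fields* 158 (2014).

[LMLKZ] T. Lesieur, L. Miolane, M. Lelarge, F. Krzakala, L. Zdeborová. Statistical and computational phase transitions in spiked tensor estimation. *ISIT* (2017).

[Pa] D. Panchenko. A note on Talagrand's positivity principle. *Electron. Commun. Probab.* 12 (2007).

[RM] E. Richard, A. Montanari. A statistical model for tensor PCA. *NIPS* (2014).

[Su] E. Subag. The geometry of the Gibbs measure of pure spherical spin glasses. *Invent. Math.* 210 (2017).

[Ta] M. Talagrand. *Mean Field Models for Spin Glasses*, Vol. I. Springer (2011).

[Zh] Y. Zhou. On the Gardner transition in the Ising pure $p$-spin glass, I and II. arXiv:2408.14630 and arXiv:2608.06523.
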